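\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\io}{\int_\Omega}
\newcommand{\iio}{\int_0^\infty\!\!\int_\Omega}
\newcommand{\ito}{\int_0^T\!\!\int_\Omega}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}

\begin{document}

\title{A short construction of global mass-preserving solutions\\ to a planar chemotaxis--Navier--Stokes system with rotational flux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Heihoff proved that the system
\[
\left\{
\begin{aligned}
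n_t+u\cdot\nabla n&=\Delta n-\nabla\cdot(nS(x,n,c)\nabla c),\\
c_t+u\cdot\nabla c&=\Delta c-nf(c),\\
u_t+(u\cdot\nabla)u&=\Delta u+\nabla P+n\nabla\phi,\qquad \nabla\cdot u=0,
\end{aligned}
\right.
\]
with a matrix-valued sensitivity $S$, has global mass-preserving generalized solutions for large data in smooth, bounded, convex planar domains. We give a shorter, self-contained proof. One testing procedure, applied to $(n+1)^pe^{-\kappa c^2}$ with a small exponent $p>0$, bounds $n$ in $L^{1+p}$ in space and time. H\"older's inequality then controls the buoyancy force, so no inequality of Trudinger--Moser type is needed. The estimate also holds when the coefficients are delayed in time, which lets us obtain approximations of $n$ and $c$ from linear equations. The proof does not use convexity and allows any nonnegative integrable initial density.
\end{abstract}

\section{Introduction}

Aerobic bacteria in a drop of water swim towards oxygen, consume it, and set the water in motion by their weight. Following Tuval et al.\ \cite{Tuval}, one describes the cell density $n$, the oxygen concentration $c$, the fluid velocity $u$ and the pressure $P$ by
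\begin{equation}\label{problem}
\left\{
\begin{aligned}
n_t+u\cdot\nabla n&=\Delta n-\nabla\cdot(nS(x,n,c)\nabla c),\\
c_t+u\cdot\nabla c&=\Delta c-nf(c),\\
u_t+(u\cdot\nabla)u&=\Delta u+\nabla P+n\nabla\phi,\qquad \nabla\cdot u=0
\end{aligned}
\right.
\qquad\text{in }\Omega\times(0,\infty).
\end{equation}
Here $f$ is the consumption rate and $\phi$ the gravitational potential. The sensitivity $S$ is a matrix, so the cells need not move parallel to $\nabla c$ (cf.\ \cite{XueOthmer}).

For scalar $S=S(c)$, under structural conditions on $S$ and $f$, the planar problem has global classical solutions (cf.\ \cite{W12}). For matrix-valued $S$, such solutions were obtained for small initial signals (cf.\ \cite{Cao}). For large data, Winkler constructed generalized solutions without a fluid \cite{W15} and with a planar Stokes fluid \cite{W18}. Heihoff treated the full system \eqref{problem} in \cite{H20}, and later proved that his solutions eventually become smooth under additional positivity assumptions \cite{H23}. The recent large-data regularity results in \cite{SWY} and \cite{AH} concern other systems: the first has $S=I$ and no fluid, and the second has an elliptic equation for a signal produced by the cells.

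\paragraph{Main result.}
We reprove the main theorem of \cite{H20}. Let $\Omega\subset\R^2$ be a bounded domain with smooth boundary and outer normal $\nu$. Let $H$ and $V$ be the closures of
$C^\infty_{0,\sigma}(\Omega):=\{\psi\in C_0^\infty(\Omega;\R^2):\nabla\cdot\psi=0\}$
in $L^2(\Omega;\R^2)$ and $W_0^{1,2}(\Omega;\R^2)$, respectively. We impose
\begin{equation}\label{ibc}
(\nabla n-nS(x,n,c)\nabla c)\cdot\nu=\nabla c\cdot\nu=0,\quad u=0\quad\text{on }\partial\Omega,
\qquad (n,c,u)|_{t=0}=(n_0,c_0,u_0),
\end{equation}
and assume that
\begin{equation}\label{hyp}
\left\{
\begin{aligned}
&0\le n_0\in L^1(\Omega),\qquad 0\le c_0\in L^\infty(\Omega),\qquad u_0\in H,\\
&0\le f\in C^1([0,\infty)),\qquad f(0)=0,\qquad \phi\in W^{1,\infty}(\Omega),\\
&S\in C^0(\overline\Omega\times[0,\infty)^2;\R^{2\times2}),\qquad |S(x,n,c)|\le S_0(c)
\end{aligned}
\right.
\end{equation}
with a nondecreasing $S_0:[0,\infty)\to[0,\infty)$. Matrices carry the operator norm.

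\begin{theorem}\label{main}
If \eqref{hyp} holds, then \eqref{problem}, \eqref{ibc} has a global mass-preserving generalized solution in the sense of Definition~\ref{def}. Moreover, $n\in L^{1+p}_\loc(\overline\Omega\times[0,\infty))$ for some $p>0$ depending only on $\|c_0\|_{L^\infty(\Omega)}$ and $S_0$.
\end{theorem}

This contains \cite[Theorem~1.1]{H20}. There the solution concept is the same, and it is additionally assumed that $\Omega$ is convex, $n_0\not\equiv0$ is H\"older continuous, $c_0\in W^{1,\infty}$, $S\in C^2$, $\phi\in W^{2,\infty}$, and $u_0\in D(A^\vartheta)\subset H$ for the Stokes operator $A$ and some $\vartheta\in(\frac12,1)$.

\paragraph{Complications: Weak control of the density.}
The energy functional of the scalar case is not available for general $S$. The works \cite{W15,W18,H20} start instead from a space-time $L^2$ bound for $\nabla\ln(n+1)$. To control the force $n\nabla\phi$ with this bound, \cite{H20} derives two functional inequalities from the Trudinger--Moser inequality and passes through an $L\log L$ estimate. That proof also needs global classical solutions of a nonlinear regularized system, and it obtains strong convergence of $\nabla c$ by testing the limit equation with time averages of $c$. For these two steps it refers to the arguments in \cite{W12,W15,W18}.

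\paragraph{Main ideas.}
We replace each of these three steps by a shorter one.

First, the logarithmic estimate improves itself. For a suitable $\sigma$, the function $z=\ln(n+1)-\frac{\sigma^2}{2}c^2$ is a supersolution of an equation with a coercive quadratic gradient term. Testing with $e^{pz}$ in place of $1$ costs only a fraction of this term if $p$ is small, and it gains the weight $(n+1)^p$ (Lemma~\ref{key}). The embedding $W^{1,1}(\Omega)\subset L^2(\Omega)$ turns this into an $L^{1+p}$ bound, which gives both uniform integrability of $n$ and control of the force.

Second, this computation does not depend on how the velocity, the consumption rate and the sensitivity are related to the solution. We may therefore compute these coefficients from the past. The approximate equations for $n$ and $c$ are then linear on each time step, and no blow-up has to be excluded.

Third, subtracting two approximate equations shows directly that the gradients of the approximate signals form a Cauchy sequence (Lemma~\ref{cauchy}).

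These devices have precedents. Functionals $\int n^p\omega(c)$ were used with $p>1$ for small signals by Tao \cite{Tao}, and with $p<1$ for logarithmic sensitivities in \cite{SW,LW}. Exponential test functions are classical for equations with quadratic gradient terms (cf.\ \cite{BMP}). Retarded mollification is taken from Caffarelli, Kohn and Nirenberg \cite{CKN}, and comparing two approximations is customary for parabolic problems with $L^1$ data (cf.\ \cite{BM}). The solution concept and the use of lower semicontinuity in the final limit are due to Winkler \cite{W15,W18}. Our contribution is the observation that a small power works for arbitrary bounded matrices and large data, together with the resulting proof. Apart from basic facts on Sobolev spaces and integration, we quote only linear parabolic theory, weak well-posedness of the planar Navier--Stokes equations with a given force, and the Aubin--Lions lemma.

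\section{Generalized solution concept and approximate solutions}

We write $Q_T:=\Omega\times(0,T)$ and $\|\cdot\|_q:=\|\cdot\|_{L^q(\Omega)}$, and give $V$ the norm $\|\nabla\cdot\|_2$, that is, the $L^2$ norm of the gradient. The following is \cite[Definition~2.1]{H20}.

\begin{definition}\label{def}
Let
\begin{gather*}
n\in L^\infty((0,\infty);L^1(\Omega)),\qquad
c\in L^\infty_\loc(\overline\Omega\times[0,\infty))\cap L^2_\loc([0,\infty);W^{1,2}(\Omega)),\\
u\in L^\infty_\loc([0,\infty);L^2(\Omega;\R^2))\cap L^2_\loc([0,\infty);W_0^{1,2}(\Omega;\R^2))
\end{gather*}
satisfy $n\ge0$, $c\ge0$ and $\nabla\cdot u=0$ a.e. Put
\[
\ell:=\ln(n+1),\qquad b:=\frac{n}{n+1}S(x,n,c)\nabla c .
\]
Then $(n,c,u)$ is a \emph{global mass-preserving generalized solution} if $\io n(\cdot,t)=\io n_0$ for a.e.\ $t>0$, if $\ell\in L^2_\loc([0,\infty);W^{1,2}(\Omega))$, and if the following three conditions hold.
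\begin{enumerate}
\item[(i)] For all nonnegative $\varphi\in C_0^\infty(\overline\Omega\times[0,\infty))$ with $\nabla\varphi\cdot\nu=0$ on $\partial\Omega\times[0,\infty)$,
\begin{equation}\label{weak-n}
-\iio\ell\varphi_t-\io\ln(n_0+1)\varphi(\cdot,0)
\ge\iio\Big(\ell\Delta\varphi+|\nabla\ell|^2\varphi-(b\cdot\nabla\ell)\varphi+(b+\ell u)\cdot\nabla\varphi\Big).
\end{equation}
\item[(ii)] For all $\varphi\in L^\infty(\Omega\times(0,\infty))\cap L^2((0,\infty);W^{1,2}(\Omega))$ with compact support in $\overline\Omega\times[0,\infty)$ and $\varphi_t\in L^2(\Omega\times(0,\infty))$,
\begin{equation}\label{weak-c}
\iio c\varphi_t+\io c_0\varphi(\cdot,0)=\iio\Big((\nabla c-cu)\cdot\nabla\varphi+nf(c)\varphi\Big).
\end{equation}
\item[(iii)] For all $\varphi\in C_0^\infty(\Omega\times[0,\infty);\R^2)$ with $\nabla\cdot\varphi=0$,
\begin{equation}\label{weak-u}
-\iio u\cdot\varphi_t-\io u_0\cdot\varphi(\cdot,0)=\iio\Big((u\otimes u-\nabla u):\nabla\varphi+n\nabla\phi\cdot\varphi\Big).
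\end{equation}
\end{enumerate}
\end{definition}

We will not regularize the fluid equation. By \cite[Chapter~III, Theorems~3.1 and~3.2]{Temam}, for each $T>0$ and $F\in L^2(0,T;V^*)$ there is exactly one $u\in C^0([0,T];H)\cap L^2(0,T;V)$ with $u_t\in L^2(0,T;V^*)$, $u(0)=u_0$ and
\begin{equation}\label{ns}
\langle u_t,\psi\rangle+\io\nabla u:\nabla\psi+\io(u\cdot\nabla)u\cdot\psi=\langle F,\psi\rangle
\qquad\text{for all }\psi\in V\text{ and a.e.\ }t\in(0,T).
\end{equation}
We call this solution $U[F]$. By uniqueness, it is consistent under restriction to shorter time intervals. We recall its standard stability estimate.

\begin{lemma}\label{fluid}
For each $F\in L^2(0,T;V^*)$ there is $C(F,T)>0$ such that
\[
\sup_{[0,T]}\|U[G]-U[F]\|_2\le C(F,T)\,\|G-F\|_{L^2(0,T;V^*)}\qquad\text{for all }G\in L^2(0,T;V^*).
\]
\end{lemma}

\begin{proof}
Let $u:=U[F]$ and $w:=U[G]-u$. Test the difference of the two equations with $w$. Ladyzhenskaya's inequality $\|w\|_4^2\le C\|w\|_2\|\nabla w\|_2$ gives
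\[
\frac12\ddt\|w\|_2^2+\|\nabla w\|_2^2=-\io(w\cdot\nabla)u\cdot w+\langle G-F,w\rangle
\le\big(C\|\nabla u\|_2\|w\|_2+\|G-F\|_{V^*}\big)\|\nabla w\|_2 .
\]
Hence $\ddt\|w\|_2^2\le C^2\|\nabla u\|_2^2\|w\|_2^2+\|G-F\|_{V^*}^2$. Since $w(0)=0$, Gr\"onwall's lemma yields the claim.
\end{proof}

To delay and smooth the coefficients, fix a nonnegative $\eta\in C_0^\infty(\{|x|<1\}\times(1,2))$ with integral $1$. For $\eps\in(0,1)$ set
\[
\Omega_\eps:=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>2\eps\},\qquad
R_\eps h:=\big(\eps^{-3}\eta(\cdot/\eps)\big)*\big(\mathbf 1_{\Omega_\eps\times(0,\infty)}h\big),
\]
with convolution in space and time. The usual properties of mollifiers give:
\begin{enumerate}
\item[(R1)] $R_\eps h$ is smooth, vanishes near $\partial\Omega$, and is nonnegative if $h$ is. Its values up to time $T$ depend only on those of $h$ up to time $T-\eps$.
\item[(R2)] $R_\eps$ has norm at most $1$ on $L^q(Q_T)$ for $1\le q\le\infty$. If $q<\infty$ and $h_\eps\to h$ in $L^q(Q_T)$ as $\eps\searrow0$, then $R_\eps h_\eps\to h$ in $L^q(Q_T)$.
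\end{enumerate}
Let $\Pi_\eps$ be the orthogonal projection of $H$ onto the closure of $C^\infty_{0,\sigma}(\Omega_\eps)$. Fields in its range vanish outside $\Omega_\eps$, and their zero extensions are solenoidal in $\R^2$. Thus $R_\eps\Pi_\eps u$ is solenoidal for $u\in L^2(0,T;H)$. Also $\Pi_\eps\to I$ strongly on $H$, because each element of $C^\infty_{0,\sigma}(\Omega)$ is fixed by $\Pi_\eps$ for small $\eps$.

Put
\[
M:=\|c_0\|_\infty,\qquad \sigma:=1+S_0(M),\qquad m:=\io(n_0+1),
\]
and write $f(s)=sg(s)$, where $g$ is continuous and nonnegative on $[0,\infty)$ by \eqref{hyp}. By cutting off and mollifying, choose nonnegative $n_{0\eps},c_{0\eps}\in C_0^\infty(\Omega)$ with
\[
\io n_{0\eps}\le\io n_0,\qquad c_{0\eps}\le M,\qquad n_{0\eps}\to n_0\ \text{ in }L^1(\Omega),\qquad c_{0\eps}\to c_0\ \text{ in }L^2(\Omega).
\]
Our approximate problem is
\begin{equation}\label{approx}
\left\{
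\begin{aligned}
&n_{\eps t}+v_\eps\cdot\nabla n_\eps=\Delta n_\eps-\nabla\cdot(n_\eps B_\eps\nabla c_\eps),\\
&c_{\eps t}+v_\eps\cdot\nabla c_\eps=\Delta c_\eps-a_\eps c_\eps,\\
&u_\eps=U[n_\eps\nabla\phi],\\
&\nabla n_\eps\cdot\nu=\nabla c_\eps\cdot\nu=0\ \text{ on }\partial\Omega,\qquad (n_\eps,c_\eps)|_{t=0}=(n_{0\eps},c_{0\eps}),
\end{aligned}
\right.
\end{equation}
with the delayed coefficients
\begin{equation}\label{coeff}
v_\eps:=R_\eps\Pi_\eps u_\eps,\qquad a_\eps:=R_\eps\big(n_\eps g(c_\eps)\big),\qquad B_\eps:=R_\eps\big(S(\cdot,n_\eps,c_\eps)\big).
\end{equation}

\begin{lemma}\label{exist}
For each $\eps\in(0,1)$, the problem \eqref{approx}, \eqref{coeff} has a global solution with $n_\eps,c_\eps\in C^{2,1}(\overline\Omega\times[0,\infty))$ and
\begin{equation}\label{basic}
n_\eps\ge0,\qquad 0\le c_\eps\le M,\qquad a_\eps\ge0,\qquad |B_\eps|\le\sigma,\qquad \io n_\eps(\cdot,t)=\io n_{0\eps}\quad\text{for all }t\ge0.
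\end{equation}
\end{lemma}

\begin{proof}
We use the following linear result (cf.\ \cite[Chapter~IV, Theorem~5.3]{LSU}). If $\alpha\in(0,1)$, the coefficients $\beta,\gamma$ belong to $C^{\alpha,\alpha/2}(\overline{Q_T})$ and $y_0\in C_0^\infty(\Omega)$, then
\[
y_t=\Delta y+\beta\cdot\nabla y+\gamma y,\qquad \nabla y\cdot\nu|_{\partial\Omega}=0,\qquad y(\cdot,0)=y_0
\]
has a unique solution in $C^{2+\alpha,1+\alpha/2}(\overline{Q_T})$. By the comparison principle, $y_0\ge0$ implies $y\ge0$, and if moreover $\gamma\le0$, then $y\le\max y_0$.

Suppose that a solution satisfying \eqref{basic} is known on $[0,k\eps]$; for $k=0$ nothing is required. By (R1) and (R2), formula \eqref{coeff} then determines smooth coefficients on $[0,(k+1)\eps]$, with $a_\eps\ge0$ and $|B_\eps|\le\sigma$. On this longer interval we first solve the linear equation for $c_\eps$, and obtain $0\le c_\eps\le M$. The equation for $n_\eps$ is now linear as well, with the H\"older continuous coefficients $\beta=-v_\eps-B_\eps\nabla c_\eps$ and $\gamma=-\nabla\cdot(B_\eps\nabla c_\eps)$. It has a solution $n_\eps\ge0$. Its mass is constant, since $\nabla\cdot v_\eps=0$ and $v_\eps$, $B_\eps$ vanish near $\partial\Omega$. Finally we set $u_\eps:=U[n_\eps\nabla\phi]$.

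By uniqueness, the new triple agrees with the old one on $[0,k\eps]$, so it satisfies \eqref{coeff} on $[0,(k+1)\eps]$. Induction on $k$ completes the proof.
\end{proof}

We fix these solutions. From now on, all constants are independent of $\eps$.

\section{A priori estimates for the approximate solutions}

\subsection{A weighted gradient estimate for $n_\eps$ and $c_\eps$}

Set
\[
\ell_\eps:=\ln(n_\eps+1),\qquad b_\eps:=\frac{n_\eps}{n_\eps+1}B_\eps\nabla c_\eps,\qquad\text{so that}\qquad |b_\eps|\le\sigma|\nabla c_\eps|.
\]
The right-hand side of the first equation in \eqref{approx} equals $\nabla\cdot((n_\eps+1)(\nabla\ell_\eps-b_\eps))$. Division by $n_\eps+1$ therefore gives
\begin{equation}\label{log}
\ell_{\eps t}+v_\eps\cdot\nabla\ell_\eps=\nabla\cdot(\nabla\ell_\eps-b_\eps)+|\nabla\ell_\eps|^2-b_\eps\cdot\nabla\ell_\eps .
\end{equation}
All our estimates come from the next lemma.

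\begin{lemma}\label{key}
Let $K:=2+\sigma M$ and $p:=\frac1{4K^2}$. Then
\begin{equation}\label{keyest}
\iio(n_\eps+1)^p\big(|\nabla\ell_\eps|^2+|\nabla c_\eps|^2\big)\le\frac{8m}{p}\qquad\text{for all }\eps\in(0,1).
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $\eps$ and put
\[
z:=\ell-\frac{\sigma^2}{2}c^2,\qquad D:=|\nabla\ell|^2+\sigma^2|\nabla c|^2 .
\]
The second equation in \eqref{approx} gives $(\partial_t+v\cdot\nabla-\Delta)\frac{c^2}{2}=-|\nabla c|^2-ac^2$. Combining this with \eqref{log}, and using $a\ge0$ and $b\cdot\nabla\ell\le\frac12D$, we find
\[
z_t+v\cdot\nabla z=\nabla\cdot(\nabla z-b)+D-b\cdot\nabla\ell+\sigma^2ac^2\ \ge\ \nabla\cdot(\nabla z-b)+\tfrac12D .
\]
Multiply by $e^{pz}$ and integrate over $\Omega$. The transport term vanishes, and there is no boundary term. Since $|\nabla z|\le(1+\sigma M)\sqrt D$ and $|b|\le\sqrt D$, we have $\nabla z\cdot(\nabla z-b)\le K^2D$. Thus
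\[
\frac1p\ddt\io e^{pz}\ge\io e^{pz}\Big(\tfrac12D-p\nabla z\cdot(\nabla z-b)\Big)\ge\frac14\io e^{pz}D .
\]
As $p<1$ and $\frac p2\sigma^2M^2\le\frac18$, we also have $\frac12(n+1)^p\le e^{pz}\le n+1$. Integration in time yields
\[
\frac18\ito(n+1)^pD\le\frac1p\io e^{pz(\cdot,T)}\le\frac mp\qquad\text{for all }T>0,
\]
which implies \eqref{keyest} because $\sigma\ge1$.
\end{proof}

\subsection{Higher integrability of $n_\eps$ and an estimate for $u_\eps$}

\begin{lemma}\label{higher}
For each $T>0$, the family $(n_\eps)$ is bounded in $L^{1+p}(Q_T)$.
\end{lemma}

\begin{proof}
The function $y:=(n_\eps+1)^{(1+p)/2}$ satisfies $|\nabla y|\le y|\nabla\ell_\eps|$. The embedding $W^{1,1}(\Omega)\subset L^2(\Omega)$ and the Cauchy--Schwarz inequality give
\[
\io(n_\eps+1)^{1+p}=\|y\|_2^2\le C\Big(\io y\,(1+|\nabla\ell_\eps|)\Big)^2
\le 2Cm\io(n_\eps+1)^p\big(1+|\nabla\ell_\eps|^2\big).
\]
Integrate in time, and use $\io(n_\eps+1)^p\le m$ and \eqref{keyest}.
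\end{proof}

Any gain over $L^1$ suffices to control the force. We fix $r:=p/2$.

\begin{lemma}\label{force}
There is $C>0$ such that
\begin{equation}\label{forceest}
\|h\nabla\phi\|_{V^*}^2\le C\|h\|_1^{1-r}\io|h|^{1+r}\qquad\text{for all }h\in L^{1+r}(\Omega).
\end{equation}
Consequently, $(u_\eps)$ and $(v_\eps)$ are bounded in $L^2(Q_T)$ for each $T>0$.
\end{lemma}

\begin{proof}
For $\psi\in V$, H\"older's inequality with exponents $2$, $\frac2{1-r}$ and $\frac2r$ gives
\[
\io|h||\psi|=\io|h|^{\frac{1+r}2}|h|^{\frac{1-r}2}|\psi|\le\Big(\io|h|^{1+r}\Big)^{\frac12}\|h\|_1^{\frac{1-r}2}\|\psi\|_{2/r}.
\]
Since $V\subset L^{2/r}(\Omega;\R^2)$ and $\nabla\phi$ is bounded, \eqref{forceest} follows. By \eqref{basic} and Lemma~\ref{higher}, the forces $n_\eps\nabla\phi$ are therefore bounded in $L^2(0,T;V^*)$. Lemma~\ref{fluid} with $F=0$ bounds $u_\eps$, and (R2) then bounds $v_\eps$.
\end{proof}

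\subsection{Construction of limit functions}

We will repeatedly use a consequence of dominated convergence on $Q_T$:
\begin{enumerate}
\item[(P)] If $\theta_\eps$ is uniformly bounded and $\theta_\eps\to\theta$ in measure, and if $h_\eps\to h$ in $L^q$ with $1\le q<\infty$, then $\theta_\eps h_\eps\to\theta h$ in $L^q$.
\end{enumerate}

\begin{lemma}\label{limit}
There are a sequence $\eps=\eps_j\searrow0$ and functions $n\ge0$ and $0\le c\le M$ with the following properties. We have $\io n(\cdot,t)=\io n_0$ for a.e.\ $t>0$, and for all $T>0$ we have $n\in L^{1+p}(Q_T)$ and $n\nabla\phi\in L^2(0,T;V^*)$. With $\ell:=\ln(n+1)$ and $u:=U[n\nabla\phi]$,
\begin{align}
&\ell_\eps\to\ell,\quad c_\eps\to c&&\text{a.e., in }L^2(Q_T),\text{ and weakly in }L^2(0,T;W^{1,2}(\Omega)),\label{conv1}\\
&v_\eps\to u,\quad c_\eps v_\eps\to cu&&\text{in }L^2(Q_T),\label{conv2}\\
&a_\eps c_\eps\to nf(c),\quad B_\eps\to S(\cdot,n,c)&&\text{in }L^1(Q_T).\label{conv3}
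\end{align}
\end{lemma}

\begin{proof}
By \eqref{keyest}, \eqref{basic} and $\ell_\eps^2\le2(n_\eps+1)$, both $(\ell_\eps)$ and $(c_\eps)$ are bounded in $L^2(0,T;W^{1,2}(\Omega))$. Their time derivatives are
\[
\ell_{\eps t}=\nabla\cdot(\nabla\ell_\eps-b_\eps)+(\nabla\ell_\eps-b_\eps-v_\eps)\cdot\nabla\ell_\eps,\qquad
c_{\eps t}=\Delta c_\eps-v_\eps\cdot\nabla c_\eps-a_\eps c_\eps .
\]
Here $\|a_\eps\|_{L^1(Q_T)}\le Tm\max_{[0,M]}g$ by (R2). So by \eqref{keyest} and Lemma~\ref{force}, each time derivative is the divergence of a field bounded in $L^2(Q_T)$ plus a function bounded in $L^1(Q_T)$. As $W^{2,2}_0(\Omega)\subset L^\infty(\Omega)$, both are bounded in $L^1(0,T;Y)$ with $Y:=(W_0^{2,2}(\Omega))^*$.

The Aubin--Lions lemma \cite[Corollary~4]{Simon} states that a bounded family in $L^2(0,T;W^{1,2}(\Omega))$ whose time derivatives are bounded in $L^1(0,T;Y)$ is relatively compact in $L^2(Q_T)$. A diagonal argument now gives a sequence and limits $\ell,c$ satisfying \eqref{conv1} for all $T$. Define $n:=e^\ell-1$.

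Then $n_\eps\to n$ a.e. By Lemma~\ref{higher}, Fatou's lemma and Vitali's theorem, $n\in L^{1+p}(Q_T)$ and
\begin{equation}\label{convn}
n_\eps\to n\qquad\text{in }L^{1+r}(Q_T).
\end{equation}
In particular, the mass identity in \eqref{basic} passes to the limit, and $\|n_\eps-n\|_1\le2m$ for a.e.\ $t$. Applying \eqref{forceest} to $n$ and to $n_\eps-n$, we see that $n_\eps\nabla\phi\to n\nabla\phi$ in $L^2(0,T;V^*)$. Lemma~\ref{fluid} gives $u_\eps\to u$ in $C^0([0,T];H)$. Since the projections $\Pi_\eps$ converge strongly to the identity, $\Pi_\eps u_\eps\to u$ in $L^2(Q_T)$ by dominated convergence. Now (R2) and (P) yield \eqref{conv2}.

Finally, $n_\eps g(c_\eps)\to ng(c)$ in $L^1(Q_T)$ by \eqref{convn} and (P), and $S(\cdot,n_\eps,c_\eps)\to S(\cdot,n,c)$ in $L^1(Q_T)$ by dominated convergence. Another use of (R2) and (P) gives \eqref{conv3}.
\end{proof}

\subsection{Strong convergence of $\nabla c_\eps$}

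\begin{lemma}\label{cauchy}
Along the sequence from Lemma~\ref{limit}, and for each $T>0$,
\[
\nabla c_\eps\to\nabla c\qquad\text{and}\qquad b_\eps\to b:=\frac n{n+1}S(\cdot,n,c)\nabla c\qquad\text{in }L^2(Q_T).
\]
\end{lemma}

\begin{proof}
Let $\eps,\delta$ be members of the sequence. The difference $d:=c_\eps-c_\delta$ satisfies $|d|\le M$ and
\[
d_t=\Delta d-\nabla\cdot(c_\eps v_\eps-c_\delta v_\delta)-(a_\eps c_\eps-a_\delta c_\delta).
\]
Testing with $d$ and using Young's inequality, we obtain
\[
\ito|\nabla d|^2\le\|c_{0\eps}-c_{0\delta}\|_2^2+\|c_\eps v_\eps-c_\delta v_\delta\|_{L^2(Q_T)}^2+2M\|a_\eps c_\eps-a_\delta c_\delta\|_{L^1(Q_T)} .
\]
By \eqref{conv2} and \eqref{conv3}, the right-hand side tends to $0$ as $\eps,\delta\searrow0$. So $(\nabla c_\eps)$ is a Cauchy sequence in $L^2(Q_T)$, and its limit is $\nabla c$ by \eqref{conv1}. The matrices $\frac{n_\eps}{n_\eps+1}B_\eps$ are uniformly bounded and converge in measure to $\frac n{n+1}S(\cdot,n,c)$, so (P) gives the second claim.
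\end{proof}

\section{Proof of Theorem 1.1}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $(n,c,u)$ be as in Lemma~\ref{limit}. That lemma and the definition of $U$ provide the regularity, sign, divergence and mass conditions of Definition~\ref{def}, as well as $n\in L^{1+p}_\loc(\overline\Omega\times[0,\infty))$. Since $u=U[n\nabla\phi]$, identity \eqref{weak-u} follows from \eqref{ns} on integrating by parts in time and in the convection term.

A test function $\varphi$ as in (ii) belongs to $W^{1,2}(\Omega\times(0,\infty))$. We may therefore multiply the second equation in \eqref{approx} by $\varphi$ and integrate by parts:
\[
\iio c_\eps\varphi_t+\io c_{0\eps}\varphi(\cdot,0)=\iio\Big((\nabla c_\eps-c_\eps v_\eps)\cdot\nabla\varphi+a_\eps c_\eps\varphi\Big).
\]
As $\varphi_t,\nabla\varphi\in L^2$ and $\varphi\in L^\infty$, the convergences \eqref{conv1}--\eqref{conv3} give \eqref{weak-c}.

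For $\varphi$ as in (i), testing \eqref{log} gives
\begin{multline*}
-\iio\ell_\eps\varphi_t-\io\ln(n_{0\eps}+1)\varphi(\cdot,0)\\
=\iio\Big(\ell_\eps\Delta\varphi+|\nabla\ell_\eps|^2\varphi-(b_\eps\cdot\nabla\ell_\eps)\varphi+(b_\eps+\ell_\eps v_\eps)\cdot\nabla\varphi\Big).
\end{multline*}
The initial term converges because $s\mapsto\ln(s+1)$ is Lipschitz continuous on $[0,\infty)$. In $L^2(Q_T)$, the functions $\ell_\eps$, $v_\eps$ and $b_\eps$ converge strongly and $\nabla\ell_\eps$ converges weakly, by Lemmas~\ref{limit} and~\ref{cauchy}. Hence every term except the one containing $|\nabla\ell_\eps|^2$ converges to its counterpart in \eqref{weak-n}. For that term, $\varphi\ge0$ and weak lower semicontinuity give
\[
\liminf_{\eps=\eps_j\searrow0}\iio|\nabla\ell_\eps|^2\varphi\ge\iio|\nabla\ell|^2\varphi .
\]
This proves \eqref{weak-n}, and with it the theorem.
\end{proof}

\end{document}
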